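\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[all]{xy}

\newcommand{\cala}{{\mathcal A}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calq}{{\mathcal Q}}
\newcommand{\calr}{{\mathcal R}}
\newcommand{\caloz}{{\calo_Z}}
\newcommand{\bbbl}{{\mathbb L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\mathbin{\lrcorner}}
\newcommand{\cExt}{{\mathcal E}xt}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\RcHom}{R{\mathcal H}om}

\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ob}{ob}
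\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{sit}[definition]{}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{definition}

\begin{document}

\title[Semiregularity and the Leibniz Rule]%
{The Semiregularity Formula of Buchweitz and Flenner
follows from the Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Our aim is a short and complete proof of the main theorem of Buchweitz
and Flenner in \cite[4.4, 4.5]{BF1}. It concerns a coherent sheaf, or a
closed subspace, on a complex or algebraic manifold with a first order
deformation $\xi$. The theorem says that the semiregularity map built
from the Atiyah-Chern character sends the obstruction against following
$\xi$ to the contraction of $\xi$ with the Chern character. Three
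sections contain the definitions and the proof. A fourth proves the
comparison with Bloch's map and with the infinitesimal Abel-Jacobi map,
which is stated in \cite[5.5]{BF1} and deferred there to \cite{BF2}.

We keep the idea of \cite{BF1}, which is to differentiate an exponential.
The weight of that proof lies in what it quotes, above all Illusie's
formula for the obstruction in terms of the Atiyah class. Here this
formula is read off a single diagram, whose arrows exist by the Leibniz
rule; see (\ref{illusie}). This step uses no cotangent complex, covering,
embedding or Fourier-Mukai kernel. The passage to subspaces is a change
of presentation. The exponential is differentiated before the trace is
taken, so that we need neither the symmetry of the trace nor a cochain
model for it. The algebraic and the analytic case have the same proof.

As in the theorem itself, the ambient space is smooth. We do not treat
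the applications and the singular version that are announced in
\cite[\S\S 6, 7]{BF1}.

\section{Embedded Deformations and the Semiregularity Problem}

\begin{sit}
Throughout, $X$ is a complex manifold, in which case $k=\mathbb C$, or a
smooth scheme over a field $k$ of characteristic zero. Its dimension is
$n$, and $\calo,\Omega^p,\Theta$ are its sheaves of functions, forms and
vector fields. We work in the derived category $D(X)$ of {\em all\/}
$\calo$-modules, so that $\Ext^i_X(\calf,\calg)$ consists of the
morphisms $\calf\to\calg[i]$. The class of an exact sequence with four
terms is the Yoneda product of the two short exact sequences it splices.
Two such sequences have the same class if some morphism between them is
the identity at both ends.
\end{sit}

\begin{sit}
Fix $\xi\in\HH^1(X,\Theta)=\Ext^1_X(\Omega^1,\calo)$. Let $X'$ be the
corresponding flat deformation of $X$ over $k[\eps]/(\eps^2)$, and
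$\calo'$ its structure sheaf. Put
$\cale=\Omega^1_{X'/k}\otimes_{\calo'}\calo$ and let
$d'\colon\calo'\to\cale$ be the natural derivation. That $X'$ corresponds
to $\xi$ means that $\xi$ is the class of the {\em Kodaira-Spencer
sequence\/}
\begin{equation}\label{ks}
0\longrightarrow\calo\xrightarrow{\ 1\mapsto d'\eps\ }\cale
\longrightarrow\Omega^1\longrightarrow0\,.
\end{equation}
This sequence splits locally, so it stays exact when tensored with any
$\calo$-module.
\end{sit}

\begin{sit}\label{forget}
Let $Z\subseteq X$ be a closed subspace with ideal $\cali$ and conormal
sheaf $\calc=\cali/\cali^2$. Write $j\colon\calc\to\caloz\otimes\Omega^1$
for the map $g\mapsto1\otimes dg$, and $z\in\Ext^1_X(\caloz,\calc)$ for
the class of
\begin{equation}\label{nbhd}
0\longrightarrow\calc\longrightarrow\calo/\cali^2\longrightarrow\caloz
\longrightarrow0\,.
\end{equation}
The statement of the theorem involves the groups
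$T^i_{Z/X}=\Ext^i_Z(\bbbl_{Z/X},\caloz)$ and the {\em forgetful maps\/}
$f^i\colon T^i_{Z/X}\to\Ext^i_X(\caloz,\caloz)$, so we recall their
definition. Resolve $\caloz$ by a free graded commutative DG
$\calo$-algebra $(\calr,\partial)$ with $\calr^0=\calo$. Then
$\bbbl_{Z/X}=\Omega^1_{\calr/\calo}\otimes_\calr\caloz$. The universal
derivation $\calr\to\bbbl_{Z/X}$ is an $\calo$-linear chain map, hence a
morphism $u\colon\caloz\to\bbbl_{Z/X}$ in $D(X)$, and $f^i$ is
composition with $u$.

The truncation $t\colon\bbbl_{Z/X}\to\calc[1]$ makes
$\Ext^1_Z(\calc,\caloz)$ a subspace of $T^2_{Z/X}$. Up to sign, $tu$ is
given by $\partial\colon\calr^{-1}\to\cali/\cali^2$, and this cocycle
represents (\ref{nbhd}). We choose the sign of $t$ so that $tu=-z$. Thus
\begin{equation}\label{f2}
f^2(\eta)=-\eta\circ z\qquad\text{for }\eta\in\Ext^1_Z(\calc,\caloz)\,.
\end{equation}
The main theorem needs nothing else about $T^2_{Z/X}$.
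\end{sit}

\begin{sit}
Let $\cali'\subseteq\calo'$ be the preimage of $\cali$, and consider the
sequence of $\caloz$-modules
\begin{equation}\label{emb}
0\longrightarrow\caloz\xrightarrow{\ 1\mapsto\eps\ }\cali'/\cali'^2
\longrightarrow\calc\longrightarrow0\,.
\end{equation}
It is clearly right exact. The derivation $d'$ maps it to
$\caloz\otimes{}$(\ref{ks}), by the identity on the left and by $j$ on
the right. So it is exact, with class
$$
\ob_{Z/X}(\xi)=(1\otimes\xi)\circ j\in\Ext^1_Z(\calc,\caloz)
\subseteq T^2_{Z/X}\,.
$$
This is the {\em embedded obstruction\/} of \cite[2.2]{BF1}. The ideals
of the flat liftings of $Z$ to $X'$ are the kernels of the maps
$\cali'\to\caloz$ that split (\ref{emb}).
\end{sit}

\begin{sit}\label{problem}
Suppose that $Z$ has codimension $q$, with fundamental class
$[Z]=\ch_q(\caloz)$ in $\HH^q(X,\Omega^q)$; see \cite{Gr}. A {\em
semiregularity map\/} is a natural map
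$\sigma\colon T^2_{Z/X}\to\HH^{q+1}(X,\Omega^{q-1})$ such that
$$
\sigma\left(\ob_{Z/X}(\xi)\right)=\xi\lr[Z]\qquad\text{for all }\xi\,.
$$
For projective $X$ the right hand side vanishes exactly when $[Z]$
remains a Hodge class along $\xi$. Such maps go back to Severi \cite{Sev}
and Kodaira-Spencer \cite{KS} for divisors, and to Bloch \cite{Bl} for
locally complete intersections. Buchweitz and Flenner settled the general
case by passing from $Z$ to the module $\caloz$, and we follow them in
this. Stronger results, on obstructions of higher order, have since been
obtained through cyclic homology \cite{Pr} and $L_\infty$-morphisms
\cite{BLM}.
\end{sit}

\section{Obstructions for Modules and the Atiyah Class}

The obstruction for a module can be computed from any flat presentation
over $\calo'$. One choice will give the embedded obstruction, and another
the Atiyah class.

\begin{sit}
Regard an $\calo$-module $\calf$ as an $\calo'$-module. Choose a
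surjection $\pi\colon\calq\to\calf$ from a flat $\calo'$-module, with
kernel $\calk\supseteq\eps\calq$. By flatness, the kernel of $\eps$ on
$\calq$ is $\eps\calq$, so $\pi(x)\mapsto\eps x$ identifies $\calf$ with
$\eps\calq/\eps\calk$. This gives an exact sequence of $\calo$-modules
\begin{equation}\label{four}
0\longrightarrow\calf\longrightarrow\calk/\eps\calk\longrightarrow
\calq/\eps\calq\longrightarrow\calf\longrightarrow0\,.
\end{equation}
Its class is independent of $\pi$, since two presentations both map to
their direct sum. With the sign adopted in \cite{BF1}, the {\em
obstruction\/} $\ob_\calf(\xi)\in\Ext^2_X(\calf,\calf)$ is the opposite
of this class.

This is the usual obstruction class, cf.\ \cite[IV.3.1]{Ill},
\cite{HT}, and we recall why it has that name. The two middle terms of
(\ref{four}) form the complex
$C=\tau_{\ge-1}(\calf\otimes^{\bbbl}_{\calo'}\calo)$. By adjunction,
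extensions $\calf'$ of $\calf$ by $\calf$ over $\calo'$ are classified by
morphisms $C\to\calf[1]$. On $\calh^{-1}(C)=\calf$ such a morphism
induces, up to sign, the map $\calf\to\calf$ given by multiplication with
$\eps$ on $\calf'$. The flat deformations are the extensions for which
this map is the identity. One exists therefore if and only if
$\calf[1]\to C$ has a retraction, that is, if and only if the class of
(\ref{four}) is zero.
\end{sit}

\begin{proposition}\label{compare}
Every closed subspace $Z\subseteq X$ satisfies
$\ob_{\caloz}=f^2\circ\ob_{Z/X}$.
\end{proposition}

\begin{proof}
Take $\calq=\calo'$, so that $\calk=\cali'$. As
$\eps\cali'\subseteq\cali'^2$, the sequence (\ref{four}) maps onto
$$
0\longrightarrow\caloz\longrightarrow\cali'/\cali'^2\longrightarrow
\calo/\cali^2\longrightarrow\caloz\longrightarrow0\,,
$$
which splices (\ref{emb}) and (\ref{nbhd}). Hence
$\ob_{\caloz}(\xi)=-\ob_{Z/X}(\xi)\circ z$, and (\ref{f2}) applies.
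\end{proof}

\begin{sit}\label{atiyah}
The first infinitesimal neighbourhood of the diagonal of $X$ has
structure sheaf $\calo\oplus\Omega^1$, and its two projections pull a
function $a$ back to $a$ and to $a+da$. The sheaf of principal parts
$\calp^1(\calf)$ is therefore $\calf\oplus(\calf\otimes\Omega^1)$ with
the action
\begin{equation}\label{action}
a\cdot(m,\eta)=(am,\ a\eta+m\otimes da)\,.
\end{equation}
The {\em Atiyah class\/} $\at(\calf)\colon\calf\to\calf\otimes\Omega^1[1]$
is the class of
\begin{equation}\label{jets}
0\longrightarrow\calf\otimes\Omega^1\longrightarrow\calp^1(\calf)
\longrightarrow\calf\longrightarrow0\,.
\end{equation}
The three terms are exact functors of $\calf$, and they can be applied
termwise to complexes. The connecting morphism commutes with chain maps,
hence also with inverses of quasi-isomorphisms. So the Atiyah class is
natural for all morphisms in $D(X)$.
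\end{sit}

\begin{proposition}\label{illusie}
{\em (Illusie's formula)}\quad For every $\calo$-module $\calf$,
$$
\ob_\calf(\xi)=-(1\otimes\xi)\circ\at(\calf)\,.
$$
\end{proposition}

\begin{proof}
Take $\calq=\calo'\otimes_k\calf$, with $\calo'$ acting on the first
factor, and $\pi(a\otimes m)=am$. The stalks of $\calq$ are free. Define
$$
\varphi\colon\calq\longrightarrow\calf\otimes\cale\,,\qquad
\varphi(a\otimes m)=m\otimes d'a\,,
$$
and let $\bar\varphi$ be its composite with the projection to
$\calf\otimes\Omega^1$. The Leibniz rule says that
$$
\varphi(ax)=a\varphi(x)+\pi(x)\otimes d'a
\qquad\text{for }a\in\calo',\ x\in\calq\,.
$$
Hence $\varphi$ is $\calo'$-linear on $\calk=\ker\pi$, and by
(\ref{action}) the map $(\pi,\bar\varphi)\colon\calq\to\calp^1(\calf)$ is
$\calo'$-linear. Both targets are killed by $\eps$, so we obtain a
diagram
$$
\xymatrix{
0\ar[r]&\calf\ar[r]\ar@{=}[d]&\calk/\eps\calk\ar[r]\ar[d]^{\varphi}&
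\calq/\eps\calq\ar[r]\ar[d]^{(\pi,\bar\varphi)}&\calf\ar[r]\ar@{=}[d]&0\\
0\ar[r]&\calf\ar[r]&\calf\otimes\cale\ar[r]&\calp^1(\calf)\ar[r]&
\calf\ar[r]&0}
$$
whose lower row splices $\calf\otimes{}$(\ref{ks}) and (\ref{jets}). The
left square commutes because $\varphi(\eps\otimes m)=m\otimes d'\eps$,
the middle one because $\pi$ vanishes on $\calk$, and the right one by
definition. The two rows thus have the same class.
\end{proof}

\begin{sit}
Illusie \cite[IV.3.1.8]{Ill} derives this formula from his theory of the
cotangent complex, and the analytic version in \cite{BF2} uses resolvents
on simplicial schemes of Stein compact sets. The proof closest to ours is
that of Huybrechts and Thomas \cite[\S\S 2, 3]{HT}. They too compare
sequences with four terms, one of them obtained from the presentation
$\calo_{X\times X'}\to\calo_\Delta$, of which $\calo'\otimes_k\calf\to\calf$
is the naive analogue. They do so on $X\times X$, for schemes embedded in
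a smooth one, by means of truncated cotangent complexes, and then return
to $X$ through Fourier-Mukai transforms. All these authors allow singular
spaces. For smooth $X$ the map $\varphi$ replaces that apparatus, once
one admits a module $\calq$ that need not be quasi-coherent.
\end{sit}

\section{The Atiyah-Chern Character and its Trace}

\begin{sit}
Let $\cala=\bigoplus_p\Omega^p[p]$ be the algebra of forms, with
$\Omega^p$ in degree $-p$ and with zero differential. The groups
$$
\Ext^i_X(\calf,\calf\otimes\cala)=
\bigoplus_p\Ext^{i+p}_X(\calf,\calf\otimes\Omega^p)
$$
form a graded algebra under $v\smallsmile w=(1\otimes\wedge)(v\otimes1)w$.
It contains $\Ext_X(\calf,\calf)$, and also the nilpotent element
$\alpha=-\at(\calf)$ of degree zero. The exponential $e^\alpha$ is the
{\em Atiyah-Chern character\/}, up to the sign in the exponent.

Let $\delta\colon\cala\to\Omega^1[1]\otimes\cala$ be the $\calo$-linear
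derivation that sends a $1$-form $\omega$ to $\omega\otimes1$. Viewing
$\xi$ as a morphism $\Omega^1[1]\to\calo[2]$, we get a morphism
$$
\iota=(\xi\otimes1)\,\delta\colon\cala\longrightarrow\cala[2]
$$
in $D(X)$. {\em Contraction\/} $\xi\lr{}$ is the map that $\iota$ induces
on the above algebra, and on the cohomology of $\cala$ with or without
support. In these terms (\ref{illusie}) reads
$\xi\lr\alpha=\ob_\calf(\xi)$. In our grading $\alpha$, $\xi$ and
$\ob_\calf(\xi)$ are all even, so no signs occur below.
\end{sit}

\begin{proposition}\label{exp}
For every $\calo$-module $\calf$ one has
$\xi\lr e^\alpha=e^\alpha\smallsmile\ob_\calf(\xi)$.
\end{proposition}

\begin{proof}
Put $o=\ob_\calf(\xi)$. Naturality of the Atiyah class for the morphism
$o\colon\calf\to\calf[2]$ says that
$o\smallsmile\alpha=\alpha\smallsmile o$. The power $\alpha^p$ is the
$p$-fold iterate $\calf\to\calf\otimes(\Omega^1[1])^{\otimes p}$ of
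$\alpha$, followed by the exterior product. Since $\delta$ is a
derivation, contraction applies $\xi$ to each of the $p$ factors in turn.
Hence, by (\ref{illusie}),
$$
\xi\lr\alpha^p=\sum_{r+s=p-1}\alpha^r\smallsmile o\smallsmile\alpha^s
=p\,\alpha^{p-1}\smallsmile o\,.
$$
Divide by $p!$ and sum over $p$.
\end{proof}

That the Atiyah class commutes with $\Ext_X(\calf,\calf)$ is well known,
cf.\ \cite[\S\S 3, 4]{BF2}. It takes here the place that the symmetry of
the trace has in \cite{BF1}.

\begin{sit}\label{trace}
Now let $\calf$ be coherent, with support in a closed set $Z$. As $X$ is
smooth, $\calf$ has locally a finite free resolution. With
$\calf^\vee=\RcHom(\calf,\calo)$ and derived tensor products, we have
therefore
$$
\RcHom(\calf,\calf\otimes\calg)\cong\calf^\vee\otimes\calf\otimes\calg
$$
for each bounded complex $\calg$. This complex is acyclic outside $Z$, so
its hypercohomology equals its hypercohomology with support in $Z$. The
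evaluation $\calf^\vee\otimes\calf\to\calo$ thus induces the {\em trace
with support\/}
$$
\tr_Z\colon\Ext^i_X(\calf,\calf\otimes\calg)=
\HH^i_Z(X,\calf^\vee\otimes\calf\otimes\calg)\longrightarrow
\HH^i_Z(X,\calg)\,.
$$
It is natural for morphisms of $\calg$ in $D(X)$, because evaluation does
not involve $\calg$. Its composite with the canonical map to
$\HH^i(X,\calg)$ is the map induced by evaluation on ordinary
hypercohomology, which is the usual trace $\tr$ of \cite{Ill}.

Taking $\calg=\cala$, one sets as in \cite[4.3]{BF1}
$$
\ch_Z(\calf)=\tr_Z(e^\alpha)\,,\qquad
\tau^i_Z=\tr_Z(e^\alpha\smallsmile *)\colon\Ext^i_X(\calf,\calf)
\longrightarrow\prod_p\HH^{i+p}_Z(X,\Omega^p)\,.
$$
With $\tr$ in place of $\tr_Z$, these formulas give the Chern character
$\ch(\calf)$ in Hodge cohomology, see \cite{At,Ill,OTT}, and the {\em
generalized semiregularity maps\/} $\tau^i$. We can now prove the main
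theorem, first for modules.
\end{sit}

\begin{theorem}\label{modules}
{\em (Buchweitz-Flenner \cite[4.4]{BF1})}\quad
Let $\calf$ be a coherent module on $X$ with support in $Z$. Then
$\tau^2$ is $\tau^2_Z$ followed by the canonical map, and every
$\xi\in\HH^1(X,\Theta)$ satisfies
$$
\tau^2_Z\left(\ob_\calf(\xi)\right)=\xi\lr\ch_Z(\calf)
\qquad\text{and}\qquad
\tau^2\left(\ob_\calf(\xi)\right)=\xi\lr\ch(\calf)\,.
$$
\end{theorem}

\begin{proof}
By (\ref{exp}) and the naturality of $\tr_Z$ for $\iota$,
$$
\tr_Z\left(e^\alpha\smallsmile\ob_\calf(\xi)\right)
=\tr_Z(\xi\lr e^\alpha)=\xi\lr\tr_Z(e^\alpha)\,.
$$
The other assertions follow because the canonical map turns $\tr_Z$ into
$\tr$.
\end{proof}

For a closed subspace $Z$, take $\calf=\caloz$ and put
$\sigma^i_Z=\tau^i_Zf^i$ and $\sigma^i=\tau^if^i$. A second index $p$
denotes the component with values in the cohomology of $\Omega^p$.

\begin{theorem}\label{cycles}
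{\em (Buchweitz-Flenner \cite[4.5]{BF1})}\quad
For every closed subspace $Z\subseteq X$ and every
$\xi\in\HH^1(X,\Theta)$ one has
$f^2(\ob_{Z/X}(\xi))=\ob_{\caloz}(\xi)$ and
$$
\sigma^2_Z\left(\ob_{Z/X}(\xi)\right)=\xi\lr\ch_Z(\caloz)\,,\qquad
\sigma^2\left(\ob_{Z/X}(\xi)\right)=\xi\lr\ch(\caloz)\,.
$$
In particular, when $Z$ has codimension $q$, the map $\sigma^{2,q-1}$
solves the problem (\ref{problem}), and $\sigma^{2,q-1}_Z$ solves it with
support in $Z$.
\end{theorem}

\begin{proof}
Combine (\ref{compare}) and (\ref{modules}). For the last assertion take
the component $p=q-1$.
\end{proof}

\section{Koszul Complexes, Bloch's Map and the Abel-Jacobi Map}

In this section $Z$ is locally a complete intersection of codimension
$q\ge1$, with normal bundle $\caln=\cHom_Z(\calc,\caloz)$. The
identifications used below are canonical up to signs that depend only on
$n$, $q$ and the cohomological degree, according to one's conventions for
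shifts and duality. As in \cite{BF1}, we leave these signs unspecified.

\begin{sit}\label{koszul}
Locally, $\cali$ is generated by a regular sequence $g_1,\dots,g_q$, and
$\caloz$ is resolved by the Koszul algebra $K$ on generators $e_l$ with
$\partial e_l=g_l$. Taking $\calr=K$ in (\ref{forget}) shows that $t$ is
a quasi-isomorphism, whence
$$
T^i_{Z/X}\cong\HH^{i-1}(Z,\caln)\,.
$$
The operators $\nu_l=\partial/\partial e_l$ on $K$ anticommute with each
other and with $\partial$. They identify the Yoneda algebra
$\cExt_X(\caloz,\caloz)$ with $\Lambda\caln$, and $\nu_1,\dots,\nu_q$
become the basis of $\caln$ dual to $g_1,\dots,g_q$. The product
$\nu_1\cdots\nu_q$ maps $K$ into $K^0=\calo$. As such it generates
$\cExt^q_X(\caloz,\calo)$, the only cohomology sheaf of $\calo_Z^\vee$.
Thus $\calo_Z^\vee[q]\cong\det\caln$, and the dual of $\calo\to\caloz$
is a morphism
$$
c\colon\det\caln\longrightarrow\calo[q]\,.
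$$
\end{sit}

\begin{sit}\label{classical}
The classical maps come from the homomorphism
$$
\gamma\colon\Omega^{n-q+1}=\cHom(\Omega^{q-1},\Omega^n)\longrightarrow
\Omega^n\otimes\Lambda^{q-1}\caln
$$
that restricts to $Z$ and then applies the transpose of $\Lambda^{q-1}j$.
Dualizing these two steps shows that $\RcHom(\gamma,\Omega^n)[q]$ is the
composite
$$
b\colon\caln\cong\det\caln\otimes\Lambda^{q-1}\calc
\xrightarrow{\ 1\otimes\Lambda^{q-1}j\ }\det\caln\otimes\Omega^{q-1}
\xrightarrow{\ c\otimes1\ }\Omega^{q-1}[q]\,.
$$
The image of $\nu_l$ in $\det\caln\otimes\Omega^{q-1}$ is
$$
w_l=(-1)^{l-1}\,\nu_1\cdots\nu_q\otimes
dg_1\wedge\dots\wedge\widehat{dg_l}\wedge\dots\wedge dg_q\,.
$$
In cohomology, $b$ induces the maps
$$
\check\gamma^{1,i+q-1}\colon\HH^{i-1}(Z,\caln)\longrightarrow
\HH^{i+q-1}(X,\Omega^{q-1})
$$
of \cite[5.3]{BF1}. For compact $X$ they are Serre dual to the maps
induced by $\gamma$. The one for $i=2$ is by definition Bloch's
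semiregularity map \cite{Bl}. For a submanifold of a compact K\"ahler
manifold, the one for $i=1$ is Griffiths' expression for the
infinitesimal Abel-Jacobi map \cite[Lect.~2]{Gre}.
\end{sit}

\begin{theorem}
{\em (Buchweitz-Flenner \cite[5.5]{BF1}, \cite[\S 8]{BF2})}\quad
Let $Z\subseteq X$ be locally a complete intersection of codimension $q$.
\begin{enumerate}
\item[(1)] For every $i$, the map $\sigma^{i,q-1}$ agrees with
$\check\gamma^{1,i+q-1}$. It factors as
\begin{align*}
\HH^{i-1}(Z,\caln)&\xrightarrow{\ \HH^{i-1}(\tilde\sigma)\ }
\HH^{i-1}\left(X,\calh^q_Z(\Omega^{q-1})\right)\\
&\longrightarrow\HH^{i+q-1}_Z(X,\Omega^{q-1})
\longrightarrow\HH^{i+q-1}(X,\Omega^{q-1})\,,
\end{align*}
where $\tilde\sigma\colon\caln\to\calh^q_Z(\Omega^{q-1})$ is the
sheafification of $\sigma^{1,q-1}_Z$.
\item[(2)] The map $\sigma^{2,q-1}$ is that of Bloch.
\item[(3)] For a submanifold $Z$ of a compact K\"ahler manifold,
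$\sigma^{1,q-1}$ is the infinitesimal Abel-Jacobi map.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{classical}) it suffices to prove (1). By their definition, all
the maps $\sigma^{i,q-1}$ are induced by one morphism
$$
s\colon\caln\longrightarrow\RcHom(\caloz,\caloz)[1]\longrightarrow
\RcHom(\caloz,\caloz\otimes\Omega^{q-1})[q]\longrightarrow
\Omega^{q-1}[q]\,,
$$
which composes with $-z$, multiplies by $\alpha^{q-1}/(q-1)!$, and
evaluates. The sheaf $\caln$ is supported on $Z$. The local cohomology
sheaves $\calh^r_Z$ of a vector bundle vanish for $r$ less than the
codimension of $Z$; see \cite[3.8]{Ha}, and \cite{Sch} in the analytic
case. Every morphism $\caln\to\Omega^{q-1}[q]$ therefore factors as
$$
\caln\longrightarrow\calh^q_Z(\Omega^{q-1})\longrightarrow
R\underline\Gamma_Z(\Omega^{q-1})[q]\longrightarrow\Omega^{q-1}[q]\,,
$$
where the first arrow is its image under $\calh^0_Z$ and the others are
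canonical. Since $\calh^0_Z(s)=\tilde\sigma$, this gives the asserted
factorization. It also reduces the comparison of $s$ with $b$ to that of
two maps of sheaves, which we evaluate on the local sections $\nu_l$.

The map $a\mapsto a\cdot(1,0)$ sends (\ref{nbhd}) to the sequence
(\ref{jets}) for $\caloz$ and induces $j$ on $\calc$. So
$\alpha=-j\circ z$, and on $K$ this class is given up to sign by
$e_m\mapsto dg_m$. In the graded commutative algebra
$\Lambda\caln\otimes\cala$ we have thus $\alpha=\pm\sum_m\nu_m\,dg_m$.
The summands commute and have square zero, and the one with $m=l$
annihilates $\nu_l$. Hence
$$
\frac{\alpha^{q-1}}{(q-1)!}\smallsmile\nu_l
=\pm\,\nu_l\prod_{m\ne l}(\nu_m\,dg_m)=\pm\,w_l\,,
$$
with signs that depend on $q$ alone. It remains to take the trace. By
(\ref{koszul}), the section $\nu_1\cdots\nu_q$ comes from
$\cExt^q_X(\caloz,\calo)$. The composite
$$
\calo_Z^\vee=\calo_Z^\vee\otimes\calo\longrightarrow
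\calo_Z^\vee\otimes\caloz\xrightarrow{\ \text{evaluation}\ }\calo
$$
is the dual of $\calo\to\caloz$, that is, $c[-q]$. Therefore
$$
\tilde\sigma(\nu_l)=\pm\,\calh^0_Z(c\otimes1)(w_l)
=\pm\,\calh^0_Z(b)(\nu_l)\,,
$$
and $s$ agrees with $b$ up to the universal sign.
\end{proof}

\begin{sit}
The proof in \cite[\S 8]{BF2} computes the trace explicitly, with values
in a resolution of Cousin type. That is unnecessary above, because only
the top sheaf $\cExt^q_X(\caloz,\caloz)$ is met, and there the trace is
the dual of $\calo\to\caloz$. For algebraic varieties this description of
the trace is found in Kuznetsov-Markushevich \cite[\S 1.4]{KM}, who use
it to compute differential forms on Hilbert schemes.
\end{sit}

\end{document}
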